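# Folds, lifts and strict monotonicity of percolation thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Take an infinite graph and glue its vertices along the orbits of a group of automorphisms. Benjamini and Schramm showed that this cannot lower the percolation threshold $p_c$, and asked when it strictly raises it. We give the complete answer for bond percolation when both graphs are quasi-transitive. A nontrivial threshold is strictly raised exactly when two vertices are glued into a vertex that lies on a bi-infinite self-avoiding path. The same criterion governs the uniqueness threshold $p_u$ when the fibres have bounded cardinality. This answers two questions of Martineau and Severo positively. The main tool is the theorem of Martineau, Poudevigne-Auboiron and Rax on stochastic domination of lifts.

In the last section, which can be read on its own, we answer a third question of Martineau and Severo negatively. Without quasi-transitivity, every vertex may be glued to a nearby one while $p_c$ stays the same.

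## 1. Introduction

### 1.1. Folds and the critical parameter

Throughout, graphs are simple, connected, locally finite and, unless stated otherwise, infinite. Paths are self-avoiding, whereas walks need not be. Percolation means Bernoulli *bond* percolation. As in [MPR25], we compare a large graph $\mathscr L$ with a small graph $\mathscr S$.

A map $\pi:V_{\mathscr L}\to V_{\mathscr S}$ is a **weak covering map** if the following two conditions hold:

- adjacent vertices have equal or adjacent images,
- for every $x\in V_{\mathscr L}$, each neighbour of $\pi(x)$ is the image of a neighbour of $x$.

Any path of $\mathscr S$ can then be lifted through any preimage of any of its vertices. The basic example is the projection of $\mathscr L$ onto its quotient by a group of automorphisms.

The **core** of a graph is the set of vertices that lie on a bi-infinite path. A **fold** of $\pi$ is a pair of distinct vertices of $\mathscr L$ that are mapped to the same vertex of the core of $\mathscr S$.

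**Theorem 1.1.** *Let $\pi$ be a weak covering map between quasi-transitive graphs $\mathscr L$ and $\mathscr S$, and assume that $p_c(\mathscr L)<1$. If $\pi$ has a fold, then $p_c(\mathscr L)<p_c(\mathscr S)$. Otherwise, $p_c(\mathscr L)=p_c(\mathscr S)$.*

*Remark.* The map $\pi$ need not respect any symmetry of the two graphs, and a single fold is enough.

### 1.2. Background on percolation

Under $\mathbb P_p$, edges are open independently with probability $p$. The threshold $p_c$ is the infimum of the values of $p$ for which there is almost surely an infinite cluster. The threshold $p_u$ is the infimum of those for which there is almost surely exactly one.

We write $U\leftrightarrow T$ if an open path joins $U$ to $T$, and add "in $W$" if all its vertices must belong to $W$. The set of vertices within distance $r$ of $U$ is denoted by $B_r(U)$.

A graph is **quasi-transitive** if its automorphism group has finitely many orbits of vertices. Such a graph has $p_c>0$, and it has one, two or infinitely many ends. It has $p_c=1$ if it has two ends, and $p_u=1$ if it has more than one. See [G99, LP16] for these facts and for the Harris and BK inequalities. Schonmann [S99] proved that every quasi-transitive graph satisfies
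$$p_u=\inf\Big\{p:\ \lim_{r\to\infty}\ \inf_{x,y}\ \mathbb P_p\big(B_r(x)\leftrightarrow B_r(y)\big)=1\Big\}.\tag{1}$$

### 1.3. Three questions of Martineau and Severo

Benjamini and Schramm [BS96, Theorem 1] proved that $p_c(\mathscr L)\le p_c(\mathscr S)$ for quotients, and their proof applies to all weak covering maps. Their Question 1 asks when this inequality is strict.

Martineau and Severo [MS19] proved strictness for nontrivial *free* actions, when both graphs are quasi-transitive and $p_c(\mathscr L)<1$. More generally, they treated graphs of bounded degree under two assumptions:

- **Tame fibres:** every $x\in V_{\mathscr L}$ is within bounded distance of another vertex with the same image.
- **Disjoint tree-lifting:** every subtree of $\mathscr S$ has disjoint lifts through any two distinct preimages of one of its vertices.

They also obtained a version for $p_u$. For $p_c$, a proof by couplings is given in [MPR25, Section 6]. Weighted versions appear in [LXZ26].

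All of these results assume disjoint tree-lifting, which can fail for non-free actions. For instance, map the product of the 3-regular tree with $\mathbb Z$ onto $\mathbb Z^2$ by recording the height in the tree relative to a fixed end. Lifts that start at two siblings and head towards this end merge after one step.

Martineau and Severo asked the following three questions, numbered 3.1–3.3 in the arXiv version of [MS19].

- **(Q1)** Let a group $\Gamma$ act on $\mathscr L$ by automorphisms, with no orbit reduced to one vertex. Assume that $\mathscr L$ and $\mathscr L/\Gamma$ are quasi-transitive. Does $p_c(\mathscr L)<1$ imply $p_c(\mathscr L)<p_c(\mathscr L/\Gamma)$? For finite $\Gamma$, does the same hold for $p_u$?
- **(Q2)** For a weak covering map with tame fibres between graphs of bounded degree, does $p_c(\mathscr L)<1$ imply $p_c(\mathscr L)<p_c(\mathscr S)$?
- **(Q3)** For a weak covering map with tame fibres of bounded diameter between quasi-transitive graphs, does $p_u(\mathscr L)<1$ imply $p_u(\mathscr L)<p_u(\mathscr S)$?

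These are settled by Theorem 1.1 together with the next two results.

**Theorem 1.2.** *Let $\pi$ be a weak covering map between quasi-transitive graphs $\mathscr L$ and $\mathscr S$. Assume that its fibres have bounded cardinality and that $p_u(\mathscr L)<1$. If $\pi$ has a fold, then $p_u(\mathscr L)<p_u(\mathscr S)$. Otherwise, $p_u(\mathscr L)=p_u(\mathscr S)$.*

**Theorem 1.3.** *There is a weak covering map with tame and finite fibres, between graphs of bounded degree, such that $p_c(\mathscr L)=p_c(\mathscr S)=3/4$.*

In (Q1) and (Q3), every fibre has at least two elements. The core of a quasi-transitive graph is nonempty by Lemma 2.1 below, so there is a fold. The case of a finite quotient in (Q1) is trivial. Hence **the answers to (Q1) and (Q3) are positive, and the answer to (Q2) is negative.**

### 1.4. The role of lifts

We use the following result, which is Theorem 1.1 of [MPR25].

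**Theorem 1.4** (Martineau, Poudevigne-Auboiron and Rax). *Let $f:I\to J$ be a surjection between nonempty countable sets, and let $(X_j)_{j\in J}$ be independent Bernoulli variables of parameter $p$. On the same probability space, let $S(j)\in f^{-1}(j)$ be arbitrary random elements. Then the configuration equal to $X_j$ at each $S(j)$, and to $0$ elsewhere, is stochastically dominated by $\mathrm{Bernoulli}(p)^{\otimes I}$.*

Its authors use it to reprove the non-strict inequality, and they report that they did not manage to derive strict inequalities from it. We use it as follows.

Without disjoint tree-lifting, a given edge of $\mathscr S$ need not get a second chance in $\mathscr L$. We show instead that certain finite regions are strictly easier to cross in $\mathscr L$ than in $\mathscr S$, from one prescribed vertex to another. Where the gain occurs inside the region depends on the starting point in $\mathscr L$.

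Such a gain can be exploited when only two open edges leave the region, since the region then behaves like a single edge. To recognise this situation, one has to look at the edges on the far side of the region before knowing which of their lifts will be needed. Theorem 1.4 allows exactly this.

### Structure of the paper

Section 2 shows that one fold forces folds everywhere. Section 3 extracts a local gain from them. Sections 4 and 5, which are independent of each other, turn this gain into a strict inequality when $\mathscr S$ has one end and infinitely many ends, respectively. Theorems 1.1 and 1.2 are deduced in Section 6, and Theorem 1.3 is proved in Section 7.

## 2. The geometry of folds

### 2.1. Cores and pockets

A **pocket at** a vertex $w$ is a finite connected component of the graph with $w$ removed. A vertex of a pocket never belongs to the core.

**Lemma 2.1.** *In a quasi-transitive graph, pockets have bounded size, and every vertex outside the core lies in a pocket at a core vertex. Moreover, a path with both endpoints in the core stays in the core.*

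*Proof.* Up to automorphism, there are finitely many pockets, so their size is bounded.

Suppose that $v$ lies in no pocket. By Menger's theorem, it is joined to every sphere around it by two paths meeting only at $v$. By compactness, it belongs to the core.

Thus a vertex outside the core lies in a maximal pocket $P$, say at $w$. Suppose that $w$ lies in a pocket $P'$ at some $w'$. The complement of $P$ is infinite, connected and contains $w$, so $w'\notin P$. Then $P\cup\{w\}\subset P'$, which contradicts maximality. Hence $w$ is in the core.

Finally, a walk that enters and leaves a pocket at $w$ visits $w$ twice. ∎

In particular, the infinite clusters of a quasi-transitive graph are in bijection with those of the subgraph induced by its core. The two graphs therefore have the same $p_c$ and the same $p_u$.

For the rest of this section, $\pi$ is a weak covering map between quasi-transitive graphs, and $m$ bounds the size of the pockets of $\mathscr S$. Bi-infinite paths can be lifted, so every preimage of a core vertex is a core vertex. Here is a partial converse.

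**Lemma 2.2.** *If $y$ is in the core of $\mathscr L$ and $B_{3m+1}(y)$ contains no fold, then $\pi(y)$ is in the core of $\mathscr S$.*

*Proof.* Otherwise, $\pi(y)$ lies in a pocket $P$ at a core vertex $w$. Every vertex of $\pi^{-1}(P)$ is within distance $m$ of a preimage of $w$. Let $\tilde w$ be such a preimage for $y$. It is the only preimage of $w$ in $B_{3m+1}(y)$.

Set $Q=\pi^{-1}(P)\cap B_m(\tilde w)$, and let $y'$ be a neighbour of a vertex of $Q$. If $\pi(y')=w$, then $y'=\tilde w$. Otherwise $\pi(y')\in P$, so $y'$ is within distance $m$ of a preimage of $w$. This preimage lies in $B_{3m+1}(y)$, so it is $\tilde w$, and $y'\in Q$.

Thus $y$ lies in a pocket at $\tilde w$, which is a contradiction. ∎

**Corollary 2.3.** *If $\pi$ has no fold, it induces an isomorphism between the two cores. Consequently, $p_c(\mathscr L)=p_c(\mathscr S)$ and $p_u(\mathscr L)=p_u(\mathscr S)$.*

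### 2.2. From one fold to folds everywhere

Say that folds are **$R$-dense** if every ball of radius $R$ in $\mathscr L$ contains a fold. For free actions, the counterpart of the next lemma is the tameness of fibres, proved in [MS19].

**Lemma 2.4.** *If $\pi$ has a fold, then folds are $R$-dense for some $R$.*

*Proof.* Let $N_{\mathscr L}(r)$ and $N_{\mathscr S}(r)$ be the largest numbers of core vertices in a ball of radius $r$ in the two graphs. Choose $\Delta$ such that, in both graphs, every ball of radius $\Delta$ meets every orbit. Let $\{y,y'\}$ be a fold, and set $r=\Delta+d(y,y')$.

The maximum $N_{\mathscr S}(r)$ is attained at a centre $u\in B_\Delta(\pi(y))$, which has a preimage $x\in B_\Delta(y)$. Every core vertex of $B_r(u)$ has a preimage in $B_r(x)$, and $\pi(y)$ has at least two. Hence $N_{\mathscr L}(r)>N_{\mathscr S}(r)$.

Set $R=\Delta+r+3m+1$, and suppose that some ball $B_R(x_0)$ contains no fold. The maximum $N_{\mathscr L}(r)$ is attained at a centre $x_1\in B_\Delta(x_0)$. By Lemma 2.2, $\pi$ maps the core vertices of $B_r(x_1)$ to core vertices of $B_r(\pi(x_1))$. It does so injectively, as there is no fold. This gives $N_{\mathscr L}(r)\le N_{\mathscr S}(r)$, which is a contradiction. ∎

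Thresholds depend only on the two graphs, so we are free to replace $\pi$ by a better map. This will be used for $p_u$.

**Lemma 2.5.** *Assume that $\pi$ has $R$-dense folds and fibres of bounded cardinality. Then some weak covering map from $\mathscr L$ to $\mathscr S$ has $R$-dense folds and fibres of bounded diameter.*

*Proof.* Among the weak covering maps with $R$-dense folds, choose $\pi$ so as to minimise the largest cardinality $N$ of a fibre. We claim that, for some $K$, every ball of radius $K$ contains $N$ vertices of one fibre.

If not, there are balls $B_n(x_n)$ that contain no such set. Compose $\pi$ with automorphisms on both sides and pass to a subsequence, so that the centre $x_n$ and its image no longer depend on $n$. By local finiteness, a further subsequence of the resulting maps converges pointwise. The limit is a weak covering map with $R$-dense folds, and all its fibres have fewer than $N$ elements. This contradiction proves the claim.

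Now let $\pi(x)=\pi(x')$. The ball $B_K(x)$ contains a whole fibre $\pi^{-1}(v)$. Lifting from $x'$ a geodesic from $\pi(x)$ to $v$, we get $d(x,x')\le 2K$. ∎

## 3. Forks and second chances

In Sections 3–5, we work in the following setting.

**The setup.** The graph $\mathscr S$ is quasi-transitive, with maximal degree $D$. The weak covering map $\pi$ has $R$-dense folds, where $R\ge1$. The graph $\mathscr L$ need not be quasi-transitive.

An edge of $\mathscr L$ lies **over** an edge $\{u,v\}$ of $\mathscr S$ if its endpoints are mapped to $u$ and $v$. An edge **leaves** a set if exactly one of its endpoints is in that set, and **touches** it if at least one is.

### 3.1. The geometric lemma

Let $W\subset V_{\mathscr S}$ be finite, and let $s\in W$ and $T\subset W$. A **route** is a path in $W$ from $s$ to $T$ that meets $T$ only at its last vertex. We call $(W,s,T)$ a **fork** if there are a core vertex $o$ and an integer $k$ with the following properties.

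- **(F1)** For each core vertex $z\in B_R(o)$, there is a route $\gamma^z$ through $z$. These routes have a common initial segment, and each $\gamma^z$ reaches $z$ at most $k$ steps after the end of that segment.
- **(F2)** The ball $B_{2k+2R}(o)$ is contained in $W\setminus T$, and some route avoids this ball.

This definition does not involve $\pi$, so automorphisms of $\mathscr S$ map forks to forks.

**Lemma 3.1.** *Let $(W,s,T)$ be a fork, and let $x\in\pi^{-1}(s)$. There are a connected set $\Lambda\subset W\setminus T$ containing $s$, an edge $e$ leaving $\Lambda$, and two walks in $\pi^{-1}(W)$ starting at $x$, such that:*

1. *each walk has length at most $4|W|$ and ends at its first visit to $\pi^{-1}(T)$,*
2. *each walk stays in $\pi^{-1}(\Lambda)$ until it crosses an edge over $e$, and never returns to $\pi^{-1}(\Lambda)$,*
3. *the two walks use different edges over $e$.*

*Proof.* Set $\rho=2k+R$. Lift the common segment starting from $x$, and extend this to a lift of each $\gamma^z$. Let $y_z$ be the preimage of $z$ on the lift of $\gamma^z$. Any two of the vertices $y_z$ are within distance $2k$.

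The ball $B_R(y_o)$ contains a fold, whose image is a core vertex $z\in B_R(o)$. One vertex $y'$ of this fold differs from $y_z$, and $d(y_z,y')\le\rho$.

Write $\gamma^z=(u_0,\dots,u_n)$ with $z=u_j$, and let $(x_0,\dots,x_n)$ be its lift. Lift $(u_j,\dots,u_0)$ starting from $y'$, and call the result $(x'_j,\dots,x'_0)$.

*First case: $x'_i=x_i$ for some $i<j$.* Take the largest such $i$, and set $\Lambda=\{u_0,\dots,u_i\}$ and $e=\{u_i,u_{i+1}\}$. The first walk is $(x_0,\dots,x_n)$. The second is any lift of $\gamma^z$ that begins with $(x_0,\dots,x_i,x'_{i+1})$.

*Second case: $x'_i\ne x_i$ for all $i\le j$.* Set $\Lambda=\{u_0,\dots,u_j\}\cup B_\rho(z)$. By (F2), this set is contained in $W\setminus T$, and some route $\gamma'$ avoids $B_\rho(z)$. The last vertex of $\gamma'$ in $\Lambda$ is therefore some $u_i$ with $i\le j$. Let $e$ be the next edge of $\gamma'$.

The first walk follows $(x_0,\dots,x_i)$. The second follows $(x_0,\dots,x_j)$, then a geodesic from $y_z$ to $y'$, and then $(x'_j,\dots,x'_i)$. So far, both have stayed in $\pi^{-1}(\Lambda)$, and they stand at different preimages of $u_i$. Each of them ends with a lift of the remainder of $\gamma'$. Since $\rho\le|W|$, their lengths are at most $4|W|$. ∎

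### 3.2. The lifted exploration

We recall the exploration of [BS96]. Fix a set $\Omega\subset V_{\mathscr S}$, a vertex $s\in\Omega$ and a preimage $x$ of $s$, and perform $p$-percolation on $\mathscr L$. We maintain a set of *reached* vertices of $\Omega$, and a chosen preimage $\hat u$ of each reached vertex $u$. Initially, only $s$ is reached, and $\hat s=x$.

At each step, take an untested edge $\{u,v\}$ of $\Omega$ such that $u$ is reached and $v$ is not. **Test** it by revealing the state of one edge $\{\hat u,y\}$ with $\pi(y)=v$. If this edge is open, the test succeeds: $v$ becomes reached and $\hat v=y$.

Given the past, each test succeeds with probability $p$. Hence the final reached set has the law of the cluster of $s$ in $\Omega$. Moreover, each $\hat u$ is joined to $x$ by an open path.

The walks of Lemma 3.1 are used through the following observation.

> $(*)$ Suppose that the only edges of $W$ whose tests failed are edges leaving $\Lambda$. At most one edge over $e$ has been revealed, so one of the two walks contains no edge known to be closed. Given the exploration, this walk is open with probability at least $p^{4|W|}$.

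**Lemma 3.2.** *Let $(W,s,T)$ be a fork, let $x\in\pi^{-1}(s)$, and let $p\in[\varepsilon,1-\varepsilon]$. Then*
$$\mathbb P_p\big(x\leftrightarrow\pi^{-1}(T)\text{ in }\pi^{-1}(W)\big)\ \ge\ \mathbb P_p(s\leftrightarrow T\text{ in }W)+\varepsilon^{(D+4)|W|}.$$

*Proof.* Run the exploration with $\Omega=W$. It reaches $T$ with probability $\mathbb P_p(s\leftrightarrow T\text{ in }W)$. With probability at least $\varepsilon^{D|W|}$, all tests inside $\Lambda$ succeed and all tests of edges leaving $\Lambda$ fail. In that case, $T$ is not reached and $(*)$ applies. ∎

## 4. The one-ended case

**Proposition 4.1.** *Assume that $\mathscr S$ has one end, and let $\varepsilon\in(0,1/4)$. There are $\delta\in(0,\varepsilon]$ and an integer $L$ such that the following holds. Let $p\in[\varepsilon,1-2\varepsilon]$, let $U,T\subset V_{\mathscr S}$ with $U$ finite, and let $X\subset V_{\mathscr L}$ satisfy $\pi(X)\supset B_L(U)$. Then*
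$$\mathbb P_{p+\delta}(U\leftrightarrow T)\ \le\ \mathbb P_p\big(X\leftrightarrow\pi^{-1}(B_L(T))\big).$$

*Overview of the proof.* As in [MS19] and [MPR25], we place an enhanced percolation on $\mathscr S$ between the two sides. We compare it with percolation on $\mathscr L$ by Theorem 1.4. We compare it with $(p+\delta)$-percolation on $\mathscr S$ by the method of Aizenman and Grimmett [AG91]. The rerouting step of that method is delicate in general [BBR14], so we carry it out in full.

### 4.1. Step 1: building the cells

Since $\mathscr S$ has one end, removing a vertex leaves exactly one infinite component, and this component contains all remaining core vertices. By Lemma 2.1, the core is therefore 2-connected.

Call a finite set **robust** if it consists of a 2-connected subset of the core, together with all pockets at vertices of that subset. We use three properties of such sets.

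- Every edge leaving a robust set has both endpoints in the core. This follows from Lemma 2.1.
- If $a,b,z$ are core vertices of a robust set and $a\ne b$, then some path in the set goes from $a$ to $b$ through $z$. This follows from Menger's theorem.
- Every finite set is contained in a robust set. Indeed, fix an edge of the core. Each core vertex lies on a cycle through this edge, and a union of such cycles is 2-connected.

The **ports** of a set are those of its vertices that have a neighbour outside it.

**Lemma 4.2.** *Let $o$ be a core vertex. There is a robust set $C_0\supset B_1(o)$ such that $(C_0,s,\{t\})$ is a fork for any two distinct ports $s,t$ of $C_0$.*

*Proof.* Let $W_0\supset B_R(o)$ be robust, and set $k=|W_0|$. Let $N$ be the union of $B_{2k+2R}(o)$ and the finite components of its complement. Then $N\supset W_0$, and the complement of $N$ is connected. Choose a finite connected subset $J$ of this complement that contains all its vertices adjacent to $N$. Let $C_0$ be a robust set containing $N\cup J$.

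No port of $C_0$ lies in $N$. A path in $C_0$ from $C_0\setminus N$ to $N$ meets $J$ before it meets $N$, so $C_0\setminus N$ is connected. This gives (F2).

For (F1), take a path in $C_0$ from $s$ to $t$ through $o$. Its first and last vertices in $W_0$ are distinct core vertices $a$ and $b$. Define $\gamma^z$ by replacing the portion between them with a path in $W_0$ from $a$ to $b$ through $z$. The common segment is the portion from $s$ to $a$. ∎

Fix a maximal family of images of $C_0$ under automorphisms, at mutual distance at least 2. Its members are called **cells**. By maximality and quasi-transitivity, there is $\ell\ge1$ such that every edge is contained in $B_\ell(C)$ for some cell $C$.

### 4.2. Step 2: the enhanced model

Set $\sigma=\varepsilon^{(D+4)|C_0|}$. Under $\mathbb P_{p,\sigma}$, let $\omega$ be a $p$-percolation on $\mathscr S$. Independently, give each cell $C$ its own Bernoulli variable $\alpha_C$ of parameter $\sigma$.

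A cell is a **corridor** if exactly two $\omega$-open edges leave it, and they do so from distinct ports. The configuration $\omega^+$ is obtained from $\omega$ by opening all edges inside every corridor $C$ with $\alpha_C=1$. It is increasing in $\alpha$, though not in $\omega$.

A set of vertices is **saturated** if every cell is either contained in it or disjoint from it.

### 4.3. Step 3: lifting the enhanced model

**Lemma 4.3.** *Let $p\in[\varepsilon,1-\varepsilon]$. Let $U$ and $T$ be saturated, with $U$ finite, and let $\pi(X)\supset U$. Then*
$$\mathbb P_{p,\sigma}(U\leftrightarrow T\text{ for }\omega^+)\le\mathbb P_p\big(X\leftrightarrow\pi^{-1}(T)\big).$$

*Proof.* Let $F$ be the set of edges of $\mathscr S$ that are not inside a cell. Let $F'$ be the set of edges of $\mathscr L$ that do not lie over an edge of $F$. Let $\xi$ be a $p$-percolation on $F'$, independent of $\omega$. Call a walk in $\mathscr L$ *admissible* if:

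- its edges in $F'$ are $\xi$-open,
- for each $e\in F$, it uses at most one edge over $e$, and none if $\omega_e=0$.

Let $\mathcal E$ be the event that some admissible walk joins $X$ to $\pi^{-1}(T)$.

Apply Theorem 1.4 to the natural surjection $E_{\mathscr L}\to F\sqcup F'$ and to the variables $(\omega|_F,\xi)$. On $\mathcal E$, take the first suitable walk in a fixed enumeration, and let $S$ select the edges of this walk. Define $S$ by a fixed rule everywhere else. The walk is open in the lifted configuration, so
$$\mathbb P(\mathcal E)\le\mathbb P_p\big(X\leftrightarrow\pi^{-1}(T)\big).\tag{2}$$

Now condition on $\omega|_F$. This determines the corridors and reveals nothing about $\xi$. Build a graph $\mathscr M$ from $\mathscr S$ by deleting the closed edges of $F$, and by replacing each corridor $C$ disjoint from $U\cup T$ with a single edge. This edge joins the two ports $s,t$ from which the open edges leave $C$. Give the edges of $\mathscr M$ the following parameters:

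- $1$ for the remaining edges of $F$,
- $p$ for the edges inside the remaining cells,
- $q_C=\mathbb P_p(s\leftrightarrow t\text{ in }C)+\sigma$ for the edge replacing $C$.

By Lemmas 3.2 and 4.2, we have $q_C\le 1$.

A shortest $\omega^+$-open path from $U$ to $T$ uses no edge inside $U$ or inside $T$. It can visit a replaced corridor only by crossing it between its two special ports. Hence the conditional probability that $U\leftrightarrow T$ for $\omega^+$ is at most the probability that $U\leftrightarrow T$ for independent percolation on $\mathscr M$.

Explore $\mathscr M$ from $U$ as in Section 3.2, in breadth-first order, starting with preimages in $X$. Edges are tested as follows.

- For an edge of $F$, choose any lift at $\hat u$ and declare success.
- For an edge inside a remaining cell, reveal the $\xi$-state of one lift at $\hat u$.
- For the edge replacing $C$, tested from $s$ towards $t$, ask whether a $\xi$-open path in $\pi^{-1}(C)$ joins $\hat s$ to a preimage of $t$. If so, take such a preimage as $\hat t$.

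Distinct edges of $\mathscr M$ involve disjoint sets of $\xi$-variables, and each is tested at most once. By Lemmas 3.2 and 4.2, a test of the third kind succeeds with conditional probability at least $q_C$. Using extra randomness, discard some successes so that this probability is exactly $q_C$.

The reached set then has the law of the cluster of $U$ in $\mathscr M$. If it meets $T$, the successful tests along one branch of the exploration yield an admissible walk from $X$ to $\pi^{-1}(T)$. Averaging over $\omega|_F$ and using (2) completes the proof. ∎

### 4.4. Step 4: trading the enhancement for an increase of $p$

Fix a robust set $W_1\supset B_\ell(C_0)$. For each edge $e$, choose a cell $C_e=gC_0$ with $e\subset B_\ell(C_e)$, where $g$ is an automorphism. Set $W_e=gW_1$, and let $\mathcal N_e$ be the set of cells within distance 1 of $W_e$.

Let $U,T$ be as in Proposition 4.1, and let $\mathcal A$ be the event that $U\leftrightarrow T$ for $\omega^+$. An edge $e$ is *far* if its distance to $U\cup T$ exceeds $|W_1|$, and *near* otherwise. If $e$ is far, then $W_e$ is disjoint from $U\cup T$.

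An edge or a cell is **pivotal** if $\mathcal A$ holds when its variable is set to 1, and fails when it is set to 0.

**Lemma 4.4.** *Suppose that a far edge $e$ is pivotal. Then some cell of $\mathcal N_e$ can be made pivotal by modifying $\omega$ on edges touching $W_e$, and by setting to $0$ some of the variables $\alpha_C$ with $C\in\mathcal N_e$.*

*Proof.* Set $\omega_e=1$, and switch off the variables $\alpha_C$, $C\in\mathcal N_e$, one at a time. If $\mathcal A$ ceases to hold at some point, we have found a pivotal cell.

Otherwise, all these variables are now 0, and $e$ is still pivotal by monotonicity in $\alpha$. From now on, changing $\omega$ on edges touching $W_e$ affects $\omega^+$ on those edges only. In particular, $\mathcal A$ fails if all of them are closed.

Take an $\omega^+$-open path $\eta$ from $U$ to $T$. It uses $e$, so its first and last vertices $a,b$ in $W_e$ are distinct. They are ports of $W_e$, so they are core vertices and lie outside $C_e$. Choose a path $\gamma$ in $W_e$ from $a$ to $b$ through $go$. Since $B_1(go)\subset C_e$, the first and last vertices $s,t$ of $\gamma$ in $C_e$ are distinct.

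Among the edges touching $W_e$, open the following ones and close all the others:

- the edge by which $\eta$ arrives at $a$, and the portion of $\gamma$ from $a$ to $s$,
- the portion of $\gamma$ from $t$ to $b$, and the edge by which $\eta$ departs from $b$.

These edges form two dead ends, so $\mathcal A$ fails. However, $C_e$ is now a corridor. Setting $\alpha_{C_e}=1$ connects $s$ to $t$ and makes $\mathcal A$ hold. ∎

*Proof of Proposition 4.1.* Let $E_0$ be a finite set of far edges, and let $\mathcal N=\bigcup_{e\in E_0}\mathcal N_e$. Let $\delta\le\varepsilon$. For $\tau\in[0,1]$, let $\mathbf P_\tau$ be the product measure with the following parameters:

- $p+\delta$ for near edges, $p+(1-\tau)\delta$ for edges of $E_0$, and $p$ for other edges,
- $\tau\sigma$ for cells of $\mathcal N$, and $0$ for other cells.

Only finitely many parameters depend on $\tau$, and $\mathbf P_\tau(\mathcal A)$ is affine in each of them. Therefore,
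$$\frac{d}{d\tau}\mathbf P_\tau(\mathcal A)\ \ge\ \sigma\sum_{C\in\mathcal N}\mathbf P_\tau(C\text{ is pivotal})-\delta\sum_{e\in E_0}\mathbf P_\tau(e\text{ is pivotal}).$$

Let $M$ be a uniform bound on the number of variables that Lemma 4.4 may modify for a given $e$. Take $M$ large enough that each cell belongs to at most $M$ of the sets $\mathcal N_e$. Every modified variable receives a value of probability at least $\varepsilon$, and the modification is at most $2^M$-to-one. Hence
$$\mathbf P_\tau(e\text{ is pivotal})\le(2/\varepsilon)^M\sum_{C\in\mathcal N_e}\mathbf P_\tau(C\text{ is pivotal}).$$
With $\delta=\sigma(\varepsilon/2)^M/M$, we obtain $\mathbf P_0(\mathcal A)\le\mathbf P_1(\mathcal A)$.

Let $U'$ be the union of $B_{|W_1|+1}(U)$ and the cells that meet it, and define $T'$ likewise. These sets are saturated. They are contained in $B_L(U)$ and $B_L(T)$ respectively, where $L=|W_1|+1+|C_0|$.

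A near edge affects $\omega^+$ only on edges inside $U'$ or inside $T'$. So the event that $U'\leftrightarrow T'$ for $\omega^+$ does not depend on near edges. It contains $\mathcal A$ and is increasing in $\alpha$. By Lemma 4.3,
$$\mathbf P_1(\mathcal A)\le\mathbb P_{p,\sigma}(U'\leftrightarrow T'\text{ for }\omega^+)\le\mathbb P_p\big(X\leftrightarrow\pi^{-1}(B_L(T))\big).$$
Finally, $\mathbf P_0(\mathcal A)$ tends to $\mathbb P_{p+\delta}(U\leftrightarrow T)$ as $E_0$ exhausts the far edges. ∎

## 5. The case of infinitely many ends

**Proposition 5.1.** *If $\mathscr S$ has infinitely many ends and $p_c(\mathscr S)<1$, then $p_c(\mathscr L)<p_c(\mathscr S)$.*

*Overview of the proof.* Here, a route can no longer always go around a ball and return to a prescribed exit. We use forks with several exits, and we do not control which exit gets the second chance. This does not matter, because each exit opens onto an unexplored part of the graph. The second chances then form a supercritical branching process.

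### 5.1. Step 1: building the cells

A **filled ball** is the union of a ball and the finite components of its complement. It is finite and connected, and all components of its complement are infinite.

**Lemma 5.2.** *There is a filled ball $C_0$ with the following property. Let $s\in C_0$ be adjacent to $s'\notin C_0$. Let $T$ be the set of vertices outside $C_0$ that are adjacent to $C_0$ and are not in the component of $s'$ in $\mathscr S\setminus C_0$. Then $(C_0\cup T,s,T)$ is a fork.*

*Proof.* We first check that every core vertex $z$ lies on a bi-infinite path whose halves converge to different ends. Start from any bi-infinite path $P$ through $z$. If both halves converge to the same end, take a ray from $z$ to another end. This ray has a last vertex $w$ on $P$. Join its part after $w$ to a half of $P$ that starts at $w$ and contains $z$.

Fix a core vertex $o$, and such a path for each core vertex $z\in B_R(o)$. Let $H$ be a large filled ball centred at $o$. Follow the path of $z$ in both directions until it first exits $H$. If $H$ is large enough, this gives a path $Q^z$ through $z$ whose inner vertices are in $H$ and whose endpoints lie in different components of $\mathscr S\setminus H$.

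Choose $\lambda$ such that any two vertices adjacent to $H$ in the same component of $\mathscr S\setminus H$ are joined, in that component, by a path of length at most $\lambda$. Set $k=2\lambda+1+|H|$.

Let $K$ be a ball whose complement has at least three infinite components $A_1,A_2,A_3$. Choose automorphisms $g_i$ such that $B_{2k+2R}(g_io)\subset A_i$. Let $C_0$ be a filled ball containing $K$ and these three balls.

Now let $s$ and $s'$ be as in the statement. The component of $s'$ in $\mathscr S\setminus C_0$ meets at most one of the sets $A_i$, so we may assume that it avoids $A_1$ and $A_2$. Then $s\notin A_1\cup A_2$. To lighten notation, we write $o$, $H$ and $Q^z$ for their images under $g_1$.

*Proof of (F2).* Walk in $C_0$ from $s$ until reaching $K$, cross $K$, and follow a ray of $A_2$ until it exits $C_0$. Erasing loops gives a route that avoids $A_1$.

*Proof of (F1).* Let $I$ be a shortest path in $C_0$ from $s$ to $H$, and let $a$ be its penultimate vertex. Let $A$ be the component of $\mathscr S\setminus H$ that contains $s$ and $a$. It contains the connected set $V_{\mathscr S}\setminus A_1$, so all other components of $\mathscr S\setminus H$ lie in $A_1$.

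Given $z$, define a path $Q$ starting at $a$ as follows.

- If an endpoint of $Q^z$ is in $A$, join $a$ to it in $A$ in at most $\lambda$ steps, and then follow $Q^z$.
- Otherwise, step into $H$, follow a path in $H$ until it first meets $Q^z$, and then follow $Q^z$ through $z$ to an endpoint.

In both cases, $Q$ leaves $A$ for good, passes through $z$, and ends on entering a component $A'\ne A$.

The route $\gamma^z$ follows $I$ until it first meets $Q$. It then follows $Q$, and finally a ray of $A'$ until this ray exits $C_0$. Since $I$ is a shortest path, it first meets $Q$ at most $\lambda+1$ steps before its end. So $I$ deprived of its last $\lambda+1$ edges is a common initial segment, and $z$ is reached within $k$ further steps. ∎

In this section, a **cell** is any image of $C_0$ under an automorphism. A **branch** is a pair $(A,t)$, where $A$ is a component of the complement of a cell and $t\in A$ is adjacent to that cell. Up to automorphism, there are finitely many branches.

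### 5.2. Step 2: critical clusters have infinite mean size in every branch

Write $p_c=p_c(\mathscr S)$.

**Lemma 5.3.** *For every branch $(A,t)$, we have $\sum_{v\in A}\mathbb P_{p_c}(t\leftrightarrow v\text{ in }A)=\infty$.*

*Proof.* We use Hammersley's criterion [H57], in the form popularised by [DT16]. For a finite set $S\ni v$, let
$$\varphi_p(v,S)=p\sum_{u\in S}\ \sum_{w\notin S,\ w\sim u}\mathbb P_p(v\leftrightarrow u\text{ in }S).$$
Suppose that the sum in the lemma is finite. By the Harris inequality, it remains finite when $t$ is replaced by any vertex of $A$. Let $\partial A$ be the finite set of vertices of $A$ that have a neighbour outside $A$. For $v\in A$, we then have
$$\limsup_{n\to\infty}\varphi_{p_c}\big(v,A\cap B_n(v)\big)\le D\sum_{u\in\partial A}\mathbb P_{p_c}(u\leftrightarrow v\text{ in }A).$$
The right-hand side is summable in $v$, and every orbit meets $A$ in infinitely many vertices. So every orbit contains a vertex $v$ with $\varphi_{p_c}(v,S)<1$ for some finite $S$.

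By continuity and quasi-transitivity, there are $p>p_c$, $\phi<1$ and $n$ such that every vertex $v$ has a set $S\subset B_n(v)$ with $\varphi_p(v,S)\le\phi$. Iterating the BK inequality, the $\mathbb P_p$-probability that the cluster of $v$ reaches distance $j(n+1)$ is at most $\phi^j$. This contradicts $p>p_c$. ∎

Fix $\varepsilon>0$ with $p_c\in(\varepsilon,1-\varepsilon)$, and set $c=\varepsilon^{(D+4)(D+1)|C_0|}$. Take a maximal family of cells at mutual distance at least 2. Every vertex is within some fixed distance $\ell$ of one of them.

Let $(A,t)$ be a branch. For all but finitely many $v\in A$, the ball $B_{\ell+|C_0|}(v)$ is contained in $A\setminus\{t\}$. By the Harris inequality, the cluster of $t$ in $A$ then meets a given cell within distance $\ell$ of $v$ with probability at least $p_c^\ell\,\mathbb P_{p_c}(t\leftrightarrow v\text{ in }A)$. Each cell is within distance $\ell$ of boundedly many vertices.

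By Lemma 5.3 and monotone convergence, we can therefore choose:

- a finite set $\Omega\subset A$ containing $t$,
- a family of *marked* cells in $\Omega\setminus\{t\}$, at mutual distance at least 2,

such that, under $\mathbb P_{p_c}$, the cluster of $t$ in $\Omega$ meets on average more than $2/c$ marked cells.

Make this choice for one branch of each type, and transport it by automorphisms. The number of marked cells is then bounded by some $M\ge2$. By continuity, we can fix $p\in(\varepsilon,p_c)$ such that all these averages still exceed $2/c$ under $\mathbb P_p$.

### 5.3. Step 3: a branching process of second chances

Perform $p$-percolation on $\mathscr L$. An *individual* is a triple $(A,t,x)$, where $(A,t)$ is a branch and $\pi(x)=t$. Its children are determined by the edges inside $\pi^{-1}(A)$, as follows.

Run the lifted exploration in $\Omega$ from $x$. Suppose that it enters a marked cell $C$ for the first time, by an edge from $s'$ to $s$. Then $s'$ lies in the component $Z$ of $\mathscr S\setminus C$ that contains $t$. Lemma 5.2 provides a fork $(W,s,T)$ with $W=C\cup T$, and $|W|\le(D+1)|C_0|$. Lemma 3.1, applied at $\hat s$, provides a set $\Lambda\subset C$ and two walks.

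Call $C$ *ready* if, from that moment on, all tests inside $\Lambda$ succeed and all other tests of edges touching $C$ fail. Given the past, this has probability at least $\varepsilon^{D|C_0|}$. When $C$ is ready, the reached set is contained in $Z\cup\Lambda$.

Once the exploration is over, apply $(*)$ to each ready cell, and reveal the walk that it provides. If this walk is open, it ends at a vertex $x'$ whose image $t'$ lies in a component $A'\ne Z$ of $\mathscr S\setminus C$. We then declare $(A',t',x')$ to be a child. Note that $x'$ is connected to $x$. The number $N$ of children satisfies
$$N\le M,\qquad \mathbb E[N]\ge c\cdot\frac2c=2.$$

We claim that the branches of the children are disjoint subsets of $A$, and that no edge inside their preimages has been revealed.

The set $\{t\}\cup(V_{\mathscr S}\setminus A)$ is connected and avoids $C$. It is therefore contained in $Z$, which gives $A'\subset A$.

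Let $\tilde C$ be another ready cell. It is connected, avoids $C$ and contains a reached vertex, so $\tilde C\subset Z$. Suppose that it yields a child, with branch $\tilde A'$. Exchanging the roles of the two cells shows that $C$ avoids $\tilde A'$. The connected set $\tilde C\cup\tilde A'$ thus lies in $Z$, so $\tilde A'\cap A'=\varnothing$.

Finally, every revealed edge has an endpoint that is mapped to a reached vertex or into a ready cell, and hence outside $A'$. This proves the claim.

Consequently, the lines of descent of the children are conditionally independent. Set $u=2/M^2$. For every individual,
$$\mathbb E\big[(1-u)^N\big]\le1-u\,\mathbb E[N]+\frac{u^2M^2}{2}\le1-u.$$
By induction on $n$, every individual has descendants in generation $n$ with probability at least $u$. So the cluster of $x$ is infinite with probability at least $u$. We get $p_c(\mathscr L)\le p<p_c(\mathscr S)$, which proves Proposition 5.1. ∎

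## 6. Proofs of Theorems 1.1 and 1.2

For $p_c$, we have obtained a statement that requires no symmetry of $\mathscr L$.

**Theorem 6.1.** *Let $\mathscr S$ be quasi-transitive, with $p_c(\mathscr S)<1$. If some weak covering map from $\mathscr L$ to $\mathscr S$ has $R$-dense folds, then $p_c(\mathscr L)<p_c(\mathscr S)$.*

*Proof.* The graph $\mathscr S$ does not have two ends. By Proposition 5.1, we may assume that it has one end. Choose $\varepsilon\in(0,1/4)$ with $p_c(\mathscr S)\in[2\varepsilon,1-2\varepsilon]$. Take $\delta$ and $L$ from Proposition 4.1, and set $p=p_c(\mathscr S)-\delta/2$.

Fix $x\in V_{\mathscr L}$. Apply the proposition with $U=\{\pi(x)\}$, $T=V_{\mathscr S}\setminus B_n(\pi(x))$ and $X=B_L(x)$. Letting $n\to\infty$, we find that $B_L(x)$ meets an infinite cluster with positive $\mathbb P_p$-probability. ∎

*Remark.* By Lemma 2.1, tame fibres imply dense folds. So the answer to (Q2) becomes positive as soon as $\mathscr S$ is quasi-transitive.

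*Proof of Theorem 1.1.* If there is no fold, apply Corollary 2.3. If there is one, we may assume that $p_c(\mathscr S)<1$, and we conclude by Lemma 2.4 and Theorem 6.1. ∎

*Proof of Theorem 1.2.* Again, we may assume that there is a fold and that $p_u(\mathscr S)<1$. Then $\mathscr S$ has one end. By Lemmas 2.4 and 2.5, we may also assume that $\pi$ has $R$-dense folds and fibres of diameter at most some $K$.

Choose $\varepsilon\in(0,1/4)$ with $p_u(\mathscr S)\in[2\varepsilon,1-2\varepsilon]$. Take $\delta$ and $L$ from Proposition 4.1, and set $p=p_u(\mathscr S)-\delta/2$. For every $y\in V_{\mathscr L}$, we have $\pi^{-1}(B_{r+L}(\pi(y)))\subset B_{r+L+K}(y)$. Hence, for all $x$ and $y$,
$$\mathbb P_p\big(B_{r+L+K}(x)\leftrightarrow B_{r+L+K}(y)\big)\ \ge\ \mathbb P_{p+\delta}\big(B_r(\pi(x))\leftrightarrow B_r(\pi(y))\big).$$
By (1) applied to $\mathscr S$, the right-hand side tends to 1 as $r\to\infty$, uniformly in $x$ and $y$. By (1) applied to $\mathscr L$, we get $p_u(\mathscr L)\le p<p_u(\mathscr S)$. ∎

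## 7. A counterexample without quasi-transitivity

We now prove Theorem 1.3. We first cover a long path, with tame fibres, by a graph that is only polynomially easier to cross. We then build a graph whose threshold is governed by long paths.

### 7.1. Covering a long path

Let $m\ge3$ and $\ell=2^m$. A *diamond* consists of two complete binary trees of depth $m$, glued along their leaves. The two roots are its *tips*.

The finite graph $\mathscr G_m$ consists of two disjoint paths $(a_0,\dots,a_{\ell-2m})$ and $(b_{2m},\dots,b_\ell)$, called *lanes*, together with one diamond with tips $a_i$ and $b_{i+2m}$ for each $0\le i\le\ell-2m$.

Give height $i$ to $a_i$ and to $b_i$, and let the height increase by one at each step across a diamond. This defines a weak covering map onto the path $(0,\dots,\ell)$. The only vertices of heights $0$ and $\ell$ are the *terminals* $a_0$ and $b_\ell$.

Every non-terminal vertex is at distance 2 from another vertex of the same height. Every edge shares an endpoint with another edge joining the same two heights.

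Let $\mathscr G'_m$ be obtained by subdividing each edge of $\mathscr G_m$ into five. It weakly covers a path of length $5\ell$. Each of its non-terminal vertices is within distance 10 of another vertex of its fibre.

**Lemma 7.1.** *For $p\le3/4$, the terminals of $\mathscr G'_m$ are connected with probability at most $p^{5(\ell-2m)}$.*

*Proof.* We work on $\mathscr G_m$ with parameter $q=p^5<1/4$. In a diamond, at most $2^n$ paths of length $n$ start from a given tip. So the expected number of open paths between the two tips is
$$w\le\sum_{n\ge2m}(2q)^n\le2\cdot4^{-m}.$$

A path from $a_0$ to $b_\ell$ crosses an odd number $2j+1$ of diamonds, which alternately raise and lower its height by $2m$. It therefore takes at least $\ell-2m$ steps in the lanes. These steps are determined by the sequence of diamonds, for which there are at most $\ell^{2j+1}$ choices.

Since $\ell w\le1/4$, the expected number of open paths between the terminals is at most
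$$q^{\ell-2m}\sum_{j\ge0}(\ell w)^{2j+1}\le q^{\ell-2m}.\qquad∎$$

### 7.2. The two graphs

We shall choose integers $m_n\ge n+2$ and finite boxes $Q_n$ in separate copies of $\mathbb Z^2$, for $n\ge 1$. Set
$$\ell_n=2^{m_n},\qquad N_n=\big\lceil n\,(4/3)^{5\ell_n}\big\rceil.$$
The graph $\mathscr S$ is the union of the boxes and of *bridges* between them. For $1\le j\le N_n$, a bridge is a path of length $5\ell_n$ from $(j,0)\in Q_n$ to $(j,1)\in Q_{n+1}$.

To build $\mathscr L$, replace each bridge between $Q_n$ and $Q_{n+1}$ by a copy of $\mathscr G'_{m_n}$. Then take two copies of the resulting graph, and join the two copies of each box vertex by an edge.

The natural map $\pi$ from $\mathscr L$ to $\mathscr S$ is a weak covering map with finite fibres. Every vertex of $\mathscr L$ is within distance 10 of another vertex of its fibre, and all degrees are at most 8.

*The graph $\mathscr S$ percolates at $3/4$.* Perform independent $3/4$-percolations on the full planes containing the boxes. Each has a unique infinite cluster, of density $\theta>0$. Call a bridge *good* if both its endpoints lie in the infinite clusters of their planes.

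By the ergodic theorem, we can take $m_n$ so large that, with probability at least $1-2^{-n}$, at least $\theta^2N_n/2$ bridges between $Q_n$ and $Q_{n+1}$ are good. Given this, the probability that none of them is entirely open is at most $e^{-\theta^2n/2}$.

Next, take $Q_n$ large enough to contain the endpoints of its bridges. Enlarge it so that, with probability at least $1-2^{-n}$, those endpoints that lie in the infinite cluster are all connected within $Q_n$. By the Borel–Cantelli lemma, $\mathscr S$ almost surely contains an infinite cluster.

*The graph $\mathscr L$ does not percolate below $3/4$.* Let $0<p<3/4$. For all large $n$, an infinite path from a given vertex must cross one of the $2N_n$ copies of $\mathscr G'_{m_n}$ that lie between $Q_n$ and $Q_{n+1}$. By Lemma 7.1, the probability that one of them has an open crossing is at most
$$2N_n\,p^{5(\ell_n-2m_n)}\le4n\,p^{-10m_n}\,(4p/3)^{5\cdot2^{m_n}},$$
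which tends to 0.

Together with the inequality of [BS96], this gives $3/4\le p_c(\mathscr L)\le p_c(\mathscr S)\le3/4$. Theorem 1.3 is proved. ∎

### 7.3. A question

Our results concern bond percolation only, and Theorem 1.1 does not hold as stated for site percolation. To see this, attach to each edge of $\mathbb Z^2$ new vertices adjacent to both its endpoints, two in $\mathscr L$ and one in $\mathscr S$. The natural map has folds, yet both graphs have the site threshold of $\mathbb Z^2$.

**Question 7.2.** Which notion of fold characterises strict monotonicity for site percolation on quasi-transitive graphs?
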